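\documentclass[leqno,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{step}{Step}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Jemb}{\mathcal{J}_{\mathrm{emb}}}
\newcommand{\ff}{\mathbf{f}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\Re}{\operatorname{Re}}

\title{Ghost components and weighted Lelong numbers}
\author{Claude}
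\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Doan and Walpuski proved that if a Gromov limit of smooth pseudo-holomorphic
curves has a ghost component attached at a single node, then that node is a
critical point of the limit. This article gives a short and elementary proof.
It compares two Lelong numbers, $\frac12$ and $\frac13$, of an anisotropic
version of Chirka's plurisubharmonic function. It needs no gluing, no analysis
of necks, and no $\varepsilon$--regularity theorem. The same comparison also
gives the vanishing in large genus of the counts of embedded curves in primitive
Calabi--Yau classes and in Fano classes.
\end{abstract}

\tableofcontents

\section{Introduction}

\emph{Can pseudo-holomorphic curves lose genus at a point where their limit is
smooth?} The definition of a stable map does not forbid it: a constant curve of
positive genus can be attached anywhere. Doan and Walpuski \cite{DW23} showed
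that most stable maps obtained in this way are not limits of maps with smooth
domain, and used this to count embedded curves in symplectic $6$--manifolds.

This article gives a new proof of their theorem. The proof is contained in
Sections~\ref{Sec_Weight} and~\ref{Sec_Ghosts}. Apart from calculus, it uses
only the Poincar\'e--Hopf theorem and basic facts about subharmonic functions of
one complex variable. Section~\ref{Sec_Counts} derives the enumerative
consequences.

\subsection{Ghost components}

The terms in the following statement are recalled in Section~\ref{Sub_Gromov}.

\begin{theorem}[{\cite[Theorem 1.1]{DW23}}]\label{Thm_Ghost}
Let $(X,J_\infty)$ be an almost Hermitian manifold, and let $J_k$ be almost
complex structures with $J_k\to J_\infty$ in $C^1$. Suppose that
$J_k$--holomorphic maps $u_k\colon(\Sigma_k,j_k)\to X$ with smooth closed
domains Gromov converge to a stable nodal $J_\infty$--holomorphic map
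$u_\infty\colon(\Sigma_\infty,j_\infty,\nu)\to X$. If a ghost component $C$ of
$u_\infty$ is attached to the rest of $\Sigma_\infty$ at exactly one node
$n\in C$, then
\[
  \rd_{\nu(n)}u_\infty=0 .
\]
\end{theorem}

\begin{remark}
In \cite{DW23} the conclusion is a list of four alternatives. The first three
cover limits with no ghost component and limits with a ghost component attached
at two or more nodes. The fourth is the conclusion above. Stability is implicit
there and cannot be dropped, because an unstable constant sphere can be added to
any limit. It is used below only to ensure that $C$ has positive arithmetic
genus.
\end{remark}

Here is the idea of the proof. Suppose that $\rd_{\nu(n)}u_\infty\neq0$, and
choose coordinates $(z,w)\in\C\times\C^{m-1}$ on $X$ in which $u_\infty$ is
tangent to the $z$--axis. The part of $\Sigma_k$ which collapses to $C$ has
positive genus. Therefore $\partial(z\circ u_k)$ vanishes somewhere on it: the
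curve $u_k$ has a vertical tangent or a critical point. Such points are detected
by a function
\[
  r\asymp|z|^{1/3}+|w|^{1/2}.
\]
The Lelong number of $\log r$ along a curve through the origin is $\frac13$ if
the curve is transverse to $\{z=0\}$, and at least $\frac12$ otherwise. Lelong
numbers cannot drop in a limit, so $\frac12\le\frac13$, which is absurd. The
only analytic task is to make $\log r$ plurisubharmonic for a non-integrable
almost complex structure. Adding $\sqrt r$ achieves this, because the ratio
$\frac32$ of the two exponents is less than $2$.

\begin{remark}
Theorem~\ref{Thm_Ghost} has precursors in genus one \cite{Pan95,Ion98,Zin09} and
genus two \cite{Niu16}. I know of three earlier proofs in arbitrary genus.
\begin{enumerate}[(1)]
\item Doan and Walpuski \cite{DW23} construct a Kuranishi model near $u_\infty$
  by gluing, and compute the leading term of its obstruction map.
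\item Ekholm and Shende \cite{ES19,ES22} determine the asymptotics of $u_k$ on
  the neck and apply the Riemann--Hurwitz formula to the forming ghost. Their
  results also cover two attaching nodes, Lagrangian boundary conditions, and
  perturbed equations. These are not treated here.
\item Doan, Ionel, and Walpuski \cite[Section 2]{DIW21} obtain it from a
  regularity theory in the style of Allard and White, which they develop for
  almost Hermitian structures converging in $C^3$.
\end{enumerate}
The topological step below is close in spirit to the use of Riemann--Hurwitz by
Ekholm and Shende. The analysis in each of these proofs is replaced by
Lemmas~\ref{Lem_Flat} and~\ref{Lem_Psh} and Stokes' theorem.
\end{remark}

\begin{remark}
The tools are borrowed from several complex variables. Chirka observed that
$\log|y|+a|y|$ is $J$--plurisubharmonic near the origin if $J(0)=i$ and $a\gg1$;
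see Ivashkovich and Rosay \cite[Lemma 1.4]{IR04}. Lemma~\ref{Lem_Psh} is a
weighted version of this observation. Weighted Lelong numbers are due to
Kiselman \cite{Kis94} and Demailly \cite{Dem87}. Non-isotropic dilations of
almost complex structures are familiar from the scaling method \cite{CGS07}. To
my knowledge, these tools have not previously been applied to ghost components.
\end{remark}

\subsection{Embedded curve counts}\label{Sub_Counts}

Let $(X,\omega)$ be a closed symplectic $6$--manifold, let $A\in H_2(X,\Z)$, and
abbreviate $c_1(A)=\langle c_1(X,\omega),A\rangle$. Let
$\gamma_1,\dots,\gamma_\Lambda\in H^*(X,\Z)$ be classes of positive even degree
with
\begin{equation}\label{Eq_Dimension}
  2c_1(A)=\sum_{\lambda=1}^\Lambda(\deg\gamma_\lambda-2).
\end{equation}
Assume that either $\Lambda=0$ and $A$ is primitive (the \textbf{Calabi--Yau
case}), or $c_1(A)>0$ (the \textbf{Fano case}). Let
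$\ff=(f_1,\dots,f_\Lambda)$ be pseudo-cycles in general position which are
Poincar\'e dual to $\gamma_1,\dots,\gamma_\Lambda$. Denote by
$\cM_{A,g}(J;\ff)$ the moduli space of simple $J$--holomorphic maps of genus $g$
which represent $A$ and pass through $\ff$; see Section~\ref{Sub_Generic}.

\begin{theorem}[{\cite[Section 1.2]{DW23}}]\label{Thm_Counts}
In both cases the following hold.
\begin{enumerate}[\rm(1)]
\item For a generic $\omega$--compatible $J$ and every $g$, the space
  $\cM_{A,g}(J;\ff)$ is a finite set of signed points, all of which are
  embeddings. Their signed count $n_{A,g}$ depends neither on $J$ nor on the
  choice of $\ff$.
\item $n_{A,g}=0$ for $g\gg1$.
\end{enumerate}
\end{theorem}

\begin{remark}
Zinger \cite[Theorem 1.5 and footnote 11]{Zin11} identified $n_{A,g}$ with the
BPS invariants of Gopakumar and Vafa. Thus (2) is their finiteness conjecture
for these classes. The conjecture was proved for all Calabi--Yau classes in
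\cite{DIW21}. Zhang \cite{Zha26} has recently bounded the genus of a simple
curve by a quadratic function of its area, which makes (2) effective. His
argument also combines a positivity estimate with Stokes' theorem, but on the
product of the curve with itself. Neither result is used here.
\end{remark}

\section{A plurisubharmonic function with a weighted pole}\label{Sec_Weight}

For a function $\phi$ on an almost complex manifold $(X,J)$ set
$\rd^c_J\phi=-\rd\phi\circ J$. The \textbf{Levi form} of $\phi$ is
$\cL_J\phi(v)=\rd\rd^c_J\phi(v,Jv)$. In a chart,
\begin{equation}\label{Eq_Levi}
  \cL_J\phi(v)=\nabla^2\phi(v,v)+\nabla^2\phi(Jv,Jv)
  +\rd\phi\big((\nabla_{Jv}J)v-(\nabla_vJ)Jv\big).
\end{equation}
If $u$ is $J$--holomorphic, then $u^*\rd^c_J\phi=\rd^c(\phi\circ u)$. Hence, in
a holomorphic coordinate $\zeta=\xi+i\eta$ on its domain,
\begin{equation}\label{Eq_Laplace}
  \Delta(\phi\circ u)=\cL_J\phi(\partial_\xi u).
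\end{equation}

\subsection{Construction of the function}

Write the points of $\C^m=\C\times\C^{m-1}$ as $y=(z,w)$. For $\tau\in\C^*$ set
\[
  \sigma_\tau(z,w)=(\tau^3z,\tau^2w).
\]

\begin{definition}
For $y\neq0$ let $r(y)$ be the unique positive solution of
$r^{-6}|z|^2+r^{-4}|w|^2=1$. Set $r(0)=0$ and
\[
  \psi=\log r+\sqrt r .
\]
\end{definition}

By the implicit function theorem, $r$ is smooth away from the origin. The level
set $\{r=1\}$ is the unit sphere, $r\circ\sigma_\tau=|\tau|\,r$, and
\begin{equation}\label{Eq_Size}
  \max\{|z|^{1/3},|w|^{1/2}\}\le r\le2\max\{|z|^{1/3},|w|^{1/2}\}.
\end{equation}

\begin{lemma}\label{Lem_Flat}
There is a $c>0$ such that, at every point of the unit sphere and for every
$v\in\C^m$,
\[
  \cL_i(\log r)(v)\ge0
  \quad\text{and}\quad
  \cL_i(\sqrt r)(v)\ge c|v|^2 .
\]
\end{lemma}

\begin{proof}
Let $y=(z,w)$ be a unit vector. The vector $(3z,2w)$ is not orthogonal to $y$.
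Therefore $v=a\,(3z,2w)+h$ with $a\in\C$ and $h$ Hermitian-orthogonal to $y$.
The holomorphic curve
\[
  \gamma(\zeta)=\sigma_{\exp(a\zeta)}(y+\zeta h)
\]
satisfies $\gamma(0)=y$ and $\gamma'(0)=v$. The function $\log r$ vanishes on
the unit sphere and has positive radial derivative there. Thus
$\log r=b\cdot(|\cdot|^2-1)$ near the sphere, with $b$ smooth and positive.
Since $|y+\zeta h|^2-1=|h|^2|\zeta|^2$,
\[
  \log r(\gamma(\zeta))=\Re(a\zeta)+b(y)|h|^2|\zeta|^2+O(|\zeta|^3).
\]
By \eqref{Eq_Laplace},
\[
  \cL_i(\log r)(v)=4b(y)|h|^2
  \quad\text{and}\quad
  \cL_i(\sqrt r)(v)=2b(y)|h|^2+\tfrac14|a|^2 .
\]
The second form is positive definite, and the sphere is compact.
\end{proof}

\begin{lemma}\label{Lem_Psh}
For every $K>0$ there is an $\varepsilon(K)>0$ with the following property. If
$0<|y|<\varepsilon(K)$, and $J$ is an almost complex structure near $y$ with
\[
  |J(y)-i|\le K|y|\quad\text{and}\quad|\nabla J(y)|\le K,
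\]
then $\cL_J\psi\ge0$ at $y$.
\end{lemma}

\begin{proof}
Set $t=r(y)$, so that $y=\sigma_t\hat y$ with $|\hat y|=1$. By \eqref{Eq_Size},
choosing $\varepsilon(K)$ small makes $t$ as small as we like. Assume that
$t\le1$ and $Kt\le1$. Then $|\sigma_t|\le t^2$ and $|\sigma_t^{-1}|\le t^{-3}$;
in particular, $|y|\le t^2$. Hence the pullback
$J_t=\sigma_t^{-1}\,(J\circ\sigma_t)\,\sigma_t$ satisfies
\[
  |J_t(\hat y)-i|\le t^{-1}\cdot Kt^2=Kt
  \quad\text{and}\quad
  |\nabla J_t(\hat y)|\le t^{-1}\cdot Kt^2=Kt .
\]
On the other hand,
\[
  \psi\circ\sigma_t=\log t+\log r+\sqrt t\,\sqrt r .
\]
The first two derivatives of this function on the unit sphere are bounded
independently of $t$. By \eqref{Eq_Levi} and Lemma~\ref{Lem_Flat}, there is a
constant $c'$ depending only on $m$ such that
\[
  \cL_J\psi(\sigma_tv)=\cL_{J_t}(\psi\circ\sigma_t)(v)
  \ge\big(c\sqrt t-c'Kt\big)|v|^2
\]
for every tangent vector $v$ at $\hat y$. The right-hand side is non-negative if
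$t$ is small.
\end{proof}

\subsection{Lelong numbers along pseudo-holomorphic maps}

Let $U$ be an open subset of $X$ which a chart identifies with a ball in $\C^m$.

\begin{definition}
An almost complex structure $J$ on $X$ is \textbf{admissible on $U$} if, for
some $K>0$, the bounds $|J-i|\le1$ and $|\nabla J|\le K$ hold on $U$ and
$2\diam U\le\varepsilon(6K)$. In this case, for $x\in U$, set
\[
  T_{x,J}(y)=\tfrac12\big(1-iJ(x)\big)(y-x)
  \quad\text{and}\quad
  \psi_{x,J}=\psi\circ T_{x,J}.
\]
\end{definition}

If $J_\infty(0)=i$ and $J_k\to J_\infty$ in $C^1$, then on every sufficiently
small ball about the origin $J_\infty$ and all but finitely many $J_k$ are
admissible.

The linear part $P$ of $T=T_{x,J}$ satisfies $PJ(x)=iP$ and $|P-1|\le\frac12$.
Hence $|P|\le\frac32$ and $|P^{-1}|\le2$. Consequently $T_*J$ equals $i$ at the
origin and satisfies $|\nabla T_*J|\le6K$ on the convex set $T(U)$, whose
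diameter is less than $\varepsilon(6K)$. Lemma~\ref{Lem_Psh} now gives
\begin{equation}\label{Eq_Psh}
  \cL_J\psi_{x,J}\ge0\quad\text{on }U\setminus\{x\}.
\end{equation}

For a complex-valued function $f$ on a Riemann surface $(S,j)$, write
$\partial f=\frac12(\rd f-i\,\rd f\circ j)$.

\begin{prop}\label{Prop_Lelong}
Let $J$ be admissible on $U$ and let $x\in U$. Let $u\colon S\to X$ be a
non-constant $J$--holomorphic map from a connected Riemann surface. Then
$\mu=\rd\rd^c(\psi_{x,J}\circ u)$ is a non-negative, locally finite measure on
$u^{-1}(U)$. For every $p\in u^{-1}(x)$,
\[
  \mu(\{p\})=\tfrac{2\pi}3\ \text{ if }\ \partial(z\circ u)(p)\neq0,
  \qquad
  \mu(\{p\})\ge\pi\ \text{ if }\ \partial(z\circ u)(p)=0 .
\]
\end{prop}

\begin{proof}
The function $\varphi=\psi_{x,J}\circ u\colon u^{-1}(U)\to[-\infty,\infty)$ is
continuous. Where it is finite, it is smooth and $\Delta\varphi\ge0$ by
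\eqref{Eq_Laplace} and \eqref{Eq_Psh}. Where it is $-\infty$, the sub-mean value
inequality is trivial. It is not identically $-\infty$ on any component of
$u^{-1}(U)$, because such a component would be open and closed in $S$ and $u$
would be constant. Thus $\varphi$ is subharmonic, and $\mu$ is its Riesz
measure.

Let $\zeta$ be a holomorphic coordinate centered at $p$. By Jensen's formula
\cite[Sections 3.7 and 4.5]{Ran95},
\[
  \mu(\{p\})=\lim_{\rho\to0}\frac1{\log\rho}
  \int_0^{2\pi}\varphi(\rho e^{i\theta})\,\rd\theta .
\]
Since $J(x)\circ\rd_pu=\rd_pu\circ j$, the derivative of $T_{x,J}\circ u$ at $p$
is the complex linear map $\frac12(\rd_pu-i\,\rd_pu\circ j)$. By Taylor's
theorem,
\[
  T_{x,J}\circ u(\zeta)=\big(a\zeta+O(|\zeta|^2),\,O(|\zeta|)\big)
  \quad\text{with}\quad
  a\,\rd\zeta=\partial(z\circ u)(p).
\]
If $a\neq0$, then \eqref{Eq_Size} gives $\varphi=\frac13\log|\zeta|+O(1)$. If
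$a=0$, then it gives $\varphi\le\frac12\log|\zeta|+O(1)$.
\end{proof}

Suppose, in addition, that $S$ is compact, possibly with boundary. Since
$\psi_{x,J}\circ u$ is smooth away from $u^{-1}(x)$, Stokes' theorem computes
$\mu$ in two ways. If $u(S)\subset U$ and $x\notin u(\partial S)$, then
\begin{equation}\label{Eq_Boundary}
  \mu(S)=\int_{\partial S}u^*\rd^c_J\psi_{x,J}.
\end{equation}
If $\beta\in C^\infty_c(U,[0,1])$ equals $1$ near $x$, and $\beta\circ u$
vanishes near $\partial S$, then
\begin{equation}\label{Eq_Cutoff}
  \int_S(\beta\circ u)\,\rd\mu
  =\int_Su^*\big(\rd^c_J\psi_{x,J}\wedge\rd\beta\big).
\end{equation}

\section{Ghost components of Gromov limits}\label{Sec_Ghosts}

\subsection{Gromov convergence}\label{Sub_Gromov}

A \textbf{nodal Riemann surface} is a closed, possibly disconnected, Riemann
surface $(\Sigma,j)$ with an involution $\nu$ of the underlying set which moves
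only finitely many points, the \textbf{nodes}. A \textbf{nodal
$J$--holomorphic map} is a $J$--holomorphic map $u\colon\Sigma\to X$ with
$u\circ\nu=u$. It is \textbf{stable} if its automorphism group is finite. A
\textbf{ghost component} is a maximal union $C$ of components of $\Sigma$ such
that $u|_C$ is constant and the image of $C$ in $\Sigma/\nu$ is connected. Its
\textbf{arithmetic genus} $p_a(C)$ is the genus of the surface obtained by
replacing every pair of nodes $\{n,\nu(n)\}\subset C$ with a neck.

Fix a holomorphic coordinate at every node of $\Sigma_\infty$. Denote by
$\Sigma_\infty^\rho$ the complement of the open discs of radius $\rho$ about the
nodes, and by $E$ the energy. The proof uses only the following part of the
definition of Gromov convergence. There are embeddings $\Psi_k$ into $\Sigma_k$,
defined on subsets which exhaust the complement of the nodes in $\Sigma_\infty$,
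such that:
\begin{enumerate}[(G1)]
\item For every small $\rho>0$ and $k\gg1$, the complement of
  $\Psi_k(\Sigma_\infty^\rho)$ consists of disjoint annuli. There is one for
  each pair $\{n,\nu(n)\}$, and it joins the two corresponding boundary circles.
\item Away from the nodes, $\Psi_k^*j_k\to j_\infty$ in $C^0_{\rm loc}$ and
  $u_k\circ\Psi_k\to u_\infty$ in $C^1_{\rm loc}$.
\item $E(u_k)\to E(u_\infty)$.
\end{enumerate}

\subsection{Proof of Theorem~\ref{Thm_Ghost}}

First observe that $p_a(C)\ge1$. Otherwise $C$ is a tree of $\ell$ spheres
carrying $2(\ell-1)+1<3\ell$ nodes. One of the spheres then carries at most two
nodes, which contradicts stability.

Suppose that $\rd_{\nu(n)}u_\infty\neq0$. Choose a chart on $X$ centered at
$u_\infty(n)$ in which $J_\infty(0)=i$ and $\partial(z\circ u_\infty)\neq0$ at
$\nu(n)$. Denote by $B_\delta$ the ball of radius $\delta$ about the origin. Let
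$U$ be such a ball on which $J_\infty$ and all $J_k$ with $k\gg1$ are
admissible.

Let $D^\rho$ be the closed disc of radius $\rho$ about $\nu(n)$. By (G1), for
$k\gg1$ the circle $\Psi_k(\partial D^\rho)$ bounds a compact connected surface
$S_k^\rho\subset\Sigma_k$ of genus $p_a(C)$. It consists of
$\Psi_k(C\cap\Sigma_\infty^\rho)$ and the adjacent annuli. By (G2) and (G3), and
because $u_\infty$ is constant on $C$,
\begin{equation}\label{Eq_Energy}
  \lim_{\rho\to0}\limsup_{k\to\infty}E\big(u_k|_{S_k^\rho}\big)
  \le\lim_{\rho\to0}
  \Big(E(u_\infty)-E\big(u_\infty|_{\Sigma_\infty^\rho\setminus C}\big)\Big)=0 .
\end{equation}

\begin{step}\label{Step_Small}
\emph{For every $\delta>0$, if $\rho$ is small enough, then
$u_k(S_k^\rho)\subset B_{2\delta}$ for $k\gg1$.}
\end{step}

This is the usual consequence of monotonicity, and it also follows from
Proposition~\ref{Prop_Lelong}. Assume that $B_{3\delta}\subset U$. Fix
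$\beta\in C^\infty_c(B_{3\delta}\setminus\overline{B_\delta},[0,1])$ equal to
$1$ near $\partial B_{2\delta}$. If $\rho$ is small and $k\gg1$, then
$u_k(\partial S_k^\rho)\subset B_\delta$. If the connected set $u_k(S_k^\rho)$
is not contained in $B_{2\delta}$, then it contains a point
$x\in\partial B_{2\delta}$. Proposition~\ref{Prop_Lelong} and \eqref{Eq_Cutoff}
then give
\[
  \frac{2\pi}3
  \le\int_{S_k^\rho}u_k^*\big(\rd^c_{J_k}\psi_{x,J_k}\wedge\rd\beta\big)
  \le c_\delta\,E\big(u_k|_{S_k^\rho}\big)
\]
with $c_\delta$ independent of $x$, $k$, and $\rho$. By \eqref{Eq_Energy}, this
is impossible if $\rho$ is small and $k\gg1$.

\medskip
Now fix $\rho_0>0$ so small that $u_\infty(D^{\rho_0})\subset U$ and
$u_k(S_k^{\rho_0})\subset U$ for $k\gg1$, that $\partial(z\circ u_\infty)$ has no
zero in $D^{\rho_0}$, and that $\nu(n)$ is the only point of $D^{\rho_0}$ mapped
to the origin.

\begin{step}\label{Step_Zero}
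\emph{For $k\gg1$, the form $\partial(z\circ u_k)$ has a zero
$p_k\in S_k^{\rho_0}$. For every $\rho\in(0,\rho_0)$ and $k\gg1$ this zero lies
in $S_k^\rho$. Moreover, $x_k=u_k(p_k)$ converges to $0$.}
\end{step}

A complex linear $1$--form has the same zeros as its real part. If there were no
zero, then $\Re\partial(z\circ u_k)$ and $\Re\partial(z\circ u_\infty)$ would be
nowhere vanishing $1$--forms on $S_k^{\rho_0}$ and $D^{\rho_0}$ respectively. By
(G2), for $k\gg1$ their boundary values are homotopic through nowhere vanishing
forms. By the Poincar\'e--Hopf theorem the two surfaces would have the same Euler
characteristic, that is, $1-2p_a(C)=1$. This contradicts $p_a(C)\ge1$.

By (G2) again, $\partial(z\circ u_k)$ has no zero in the annulus
$S_k^{\rho_0}\setminus S_k^\rho=\Psi_k(D^{\rho_0}\setminus D^\rho)$ for $k\gg1$.
Hence $p_k\in S_k^\rho$, and $x_k\to0$ by Step~\ref{Step_Small}.

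\begin{step}
\emph{Comparison of the Lelong numbers.}
\end{step}

Set
\[
  \mu_k=\rd\rd^c(\psi_{x_k,J_k}\circ u_k)
  \quad\text{and}\quad
  \mu_\infty=\rd\rd^c(\psi_{0,J_\infty}\circ u_\infty).
\]
Since $x_k\to0$ and $J_k\to J_\infty$, the forms $\rd^c_{J_k}\psi_{x_k,J_k}$
converge to $\rd^c_{J_\infty}\psi_{0,J_\infty}$ uniformly on compact subsets of
$U\setminus\{0\}$. Fix $\rho\in(0,\rho_0)$. By Step~\ref{Step_Zero},
Proposition~\ref{Prop_Lelong}, \eqref{Eq_Boundary}, and (G2),
\[
  \pi\le\mu_k(S_k^\rho)
  =\int_{\partial D^\rho}(u_k\circ\Psi_k)^*\rd^c_{J_k}\psi_{x_k,J_k}
  \ \xrightarrow{\,k\to\infty\,}\
  \int_{\partial D^\rho}u_\infty^*\rd^c_{J_\infty}\psi_{0,J_\infty}
  =\mu_\infty(D^\rho).
\]
Letting $\rho\to0$ gives $\mu_\infty(\{\nu(n)\})\ge\pi$. However,
$\mu_\infty(\{\nu(n)\})=2\pi/3$ by Proposition~\ref{Prop_Lelong}. This
contradiction proves the theorem.\qed

\section{Calabi--Yau and Fano classes in symplectic
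\texorpdfstring{$6$}{6}--manifolds}\label{Sec_Counts}

Assume the situation of Section~\ref{Sub_Counts}. All almost complex structures
in this section are compatible with $\omega$. A \textbf{$J$--curve} is the image
of a simple $J$--holomorphic map from a closed connected Riemann surface. A
\textbf{$J$--cycle} is a finite sum $\sum d_iC_i$ of distinct $J$--curves with
positive integer coefficients.

\subsection{Limits of multiplicity one}

The argument of Section~\ref{Sec_Ghosts} does not need the genus of $\Sigma_k$
to be bounded. It therefore also proves the next statement, which is obtained in
\cite[Section 2]{DIW21} by regularity theory. It replaces the rescaling argument
used for finiteness in \cite{DW21,DW23}.

\begin{prop}\label{Prop_Genus}
Let $C$ be an embedded $J$--curve. Let $u_k\colon\Sigma_k\to X$ be
$J$--holomorphic maps from closed connected Riemann surfaces. Suppose that
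$\im u_k\to C$ in the Hausdorff distance, and that
$\int_{\Sigma_k}u_k^*\alpha\to\int_C\alpha$ for every smooth $2$--form $\alpha$.
Then $\Sigma_k$ and $C$ have the same genus for $k\gg1$.
\end{prop}

\begin{proof}
Let $\Pi$ be the nearest point projection from a tubular neighborhood to $C$.
For $k\gg1$ the map $\Pi_k=\Pi\circ u_k$ is defined. It has degree one, as is
seen by taking $\alpha$ to agree near $C$ with the pullback of an area form. The
complex linear part $\partial\Pi_k$ of its derivative is a section of the line
bundle $T^*\Sigma_k\otimes_\C\Pi_k^*TC$, which has degree $2g(\Sigma_k)-2g(C)$.
If the assertion fails, then along a subsequence $\partial\Pi_k$ has a zero
$p_k$, and $x_k=u_k(p_k)$ converges to a point of $C$.

A holomorphic coordinate on $C$, a complex frame of the normal bundle, and the
normal exponential map provide a chart centered at this point in which
\[
  J(0)=i,\qquad C=\{w=0\},\qquad \Pi(z,w)=(z,0),
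\]
and $z|_C$ is holomorphic. In particular, $\partial(z\circ u_k)(p_k)=0$. Let $U$
be a ball about the origin on which $J$ is admissible. By
Proposition~\ref{Prop_Lelong}, the measure $\mu=\rd\rd^c(\psi_{0,J}|_C)$ has mass
$2\pi/3$ at the origin. Hence there is a $\beta\in C^\infty_c(U,[0,1])$, equal to
$1$ near the origin, with $\int_C\beta\,\rd\mu<\pi$. The forms
$\rd^c_J\psi_{x_k,J}\wedge\rd\beta$ converge uniformly to
$\rd^c_J\psi_{0,J}\wedge\rd\beta$, and the areas $\int u_k^*\omega$ are bounded.
By Proposition~\ref{Prop_Lelong} and \eqref{Eq_Cutoff},
\[
  \pi\le\int_{\Sigma_k}u_k^*\big(\rd^c_J\psi_{x_k,J}\wedge\rd\beta\big)
  \longrightarrow\int_C\rd^c_J\psi_{0,J}\wedge\rd\beta
  =\int_C\beta\,\rd\mu<\pi .
\]
This is a contradiction.
\end{proof}

\subsection{Generic almost complex structures}\label{Sub_Generic}

A \textbf{pseudo-cycle} Poincar\'e dual to $\gamma_\lambda$ is a smooth map
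$f_\lambda\colon V_\lambda\to X$ from an oriented manifold of dimension
$6-\deg\gamma_\lambda$ which represents the dual homology class. It comes with a
smooth map $f_\lambda^\partial$ from a manifold of dimension at most
$\dim V_\lambda-2$. The image of $f_\lambda^\partial$ contains every limit of
$f_\lambda(v_k)$ for which $v_k$ leaves all compact subsets of $V_\lambda$. Such
pseudo-cycles exist and are unique up to cobordism \cite{Zin08}. They are in
\textbf{general position} if these maps, for distinct indices $\lambda$, are
jointly transverse.

The space $\cM_{A,g}(J;\ff)$ consists of simple $J$--holomorphic maps
$u\colon\Sigma\to X$ of genus $g$ representing $A$, together with points
$p_\lambda\in\Sigma$ and $v_\lambda\in V_\lambda$ such that
$u(p_\lambda)=f_\lambda(v_\lambda)$, up to reparametrization. The points
$p_\lambda$ are allowed to coincide, although for generic $J$ they do not.

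\begin{definition}
Give $f_\lambda$ the \textbf{weight} $\deg\gamma_\lambda-2$, and give
$f_\lambda^\partial$ the weight $\deg\gamma_\lambda$. A \textbf{constrained
curve} consists of a $J$--curve $C$, a subset $I\subset\{1,\dots,\Lambda\}$, and,
for each $\lambda\in I$, one of the maps $f_\lambda,f_\lambda^\partial$ whose
image meets $C$. Its \textbf{index} is $2c_1(C)$ minus the sum of the weights of
these maps. Denote by $\Jemb(\ff)$ the set of those $J$ for which:
\begin{enumerate}[(a)]
\item no constrained curve has negative index;
\item every constrained curve of index zero is embedded;
\item any two constrained curves of index zero with disjoint sets $I$ are equal
  or disjoint.
\end{enumerate}
\end{definition}

The proof of Theorem~\ref{Thm_Counts} uses the following standard consequences
of the Sard--Smale theorem; see \cite[Chapters 3 and 6]{MS12}, \cite{OZ09}, and
\cite[Proposition A.4]{IP18}.
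\begin{enumerate}[(T1)]
\item A residual set of $J$ lies in $\Jemb(\ff)$ and makes every
  $\cM_{A,g}(J;\ff)$ a transversely cut out, oriented $0$--manifold. This is the
  meaning of \textbf{generic} in Theorem~\ref{Thm_Counts}.
\item Any two such $J_0,J_1$ are joined by a path $(J_t)$ in $\Jemb(\ff)$ for
  which $\coprod_t\cM_{A,g}(J_t;\ff)$ is an oriented $1$--manifold with boundary
  $\cM_{A,g}(J_1;\ff)\amalg-\cM_{A,g}(J_0;\ff)$.
\item Let $F$ be a cobordism between two choices of $f_1$, in general position
  with $f_2,\dots,f_\Lambda$. Give $F$ and $F^\partial$ the weights of $f_1$ and
  $f_1^\partial$. For a residual set of $J$, conditions (a)--(c) hold with $F$
  in place of $f_1$, and $\cM_{A,g}(J;F,f_2,\dots,f_\Lambda)$ is an oriented
  $1$--manifold whose boundary is the difference of the moduli spaces for the
  two choices.
\end{enumerate}
Conditions (a)--(c) persist in (T2) and (T3) for dimension reasons. The index is
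even, and the dimension of the corresponding moduli space exceeds it by at most
one. Double points, critical points, and intersections of two curves occur in
codimension at least two.

The next lemma is the index count of \cite{DW23}, arranged to cover both cases
at once. It and Proposition~\ref{Prop_Smooth} use only (a)--(c), so they also
apply with $F$ in place of $f_1$.

\begin{lemma}\label{Lem_Cycle}
Let $J\in\Jemb(\ff)$. Let $Z$ be a $J$--cycle representing $A$ whose support is
connected and meets $\overline{\im f_\lambda}$ for every $\lambda$. Then $Z$ is
a single embedded $J$--curve with multiplicity one. It meets every
$\im f_\lambda$ and no $\im f_\lambda^\partial$.
\end{lemma}

\begin{proof}
Write $Z=\sum d_iC_i$. Assign each $\lambda$ to one curve $C_i$: to one meeting
$\im f_\lambda^\partial$ if there is any, and to one meeting $\im f_\lambda$
otherwise. This turns the $C_i$ into constrained curves with disjoint sets $I$.
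Let $w_i\ge0$ be the total weight of $C_i$ and let $e_i$ be its index. By (a),
$e_i\ge0$. By \eqref{Eq_Dimension},
\[
  2c_1(A)=\sum_id_i(e_i+w_i)\ge\sum_iw_i
  \ge\sum_\lambda(\deg\gamma_\lambda-2)=2c_1(A).
\]
Equality holds throughout. Thus every $e_i$ vanishes, no
$\im f_\lambda^\partial$ is met, and $d_i=1$ whenever $w_i>0$. By (c) the $C_i$
are disjoint, so by connectedness there is only one. By (b) it is embedded.
Finally, $d_1=1$: in the Fano case because $w_1=2c_1(A)>0$, and in the
Calabi--Yau case because $A$ is primitive.
\end{proof}

\begin{prop}\label{Prop_Smooth}
Let $J_k\to J_\infty\in\Jemb(\ff)$. Let $u_k$ be $J_k$--holomorphic maps from
closed connected Riemann surfaces which represent $A$ and meet every
$\im f_\lambda$. If they Gromov converge to a stable map $u_\infty$, then the
domain of $u_\infty$ is smooth and $u_\infty$ is an embedding. It meets every
$\im f_\lambda$ and no $\im f_\lambda^\partial$.
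\end{prop}

\begin{proof}
Every non-constant component of $u_\infty$ is a branched cover of a simple map
\cite[Proposition 2.5.1]{MS12}, so $u_\infty$ defines a $J_\infty$--cycle. Gromov
convergence preserves the homology class and implies Hausdorff convergence of
the images. Therefore Lemma~\ref{Lem_Cycle} applies. It shows that $u_\infty$ has
exactly one non-constant component, and that it is an embedding there. Since an
embedding is injective, no pair of nodes $\{n,\nu(n)\}$ lies in this component,
and every ghost component is attached to it at exactly one node. That node is
not a critical point. By Theorem~\ref{Thm_Ghost}, there are no ghost components.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm_Counts}}

Consider a sequence in one of the moduli spaces in (T1), (T2), or (T3). Its genus
and energy are fixed. By Gromov's compactness theorem \cite{Gro85,Hum97}, a
subsequence of the maps converges to a stable map. By
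Proposition~\ref{Prop_Smooth}, the limit is an embedding of a smooth surface, so
the convergence is smooth. After passing to a further subsequence, the points
$p_\lambda$ converge. So do the points $v_\lambda$, because the limit misses
$\im f_\lambda^\partial$ (or $\im F^\partial$). Hence all of these moduli spaces
are compact and consist of embeddings.

By (T1), $n_{A,g}$ is defined. By (T2), it is independent of $J$. By (T3), it is
unchanged when one pseudo-cycle is replaced by another. Any two choices of $\ff$
are related by a sequence of such replacements, through a third choice in
general position with both. This proves (1).

To prove (2), fix a generic $J$. Suppose that $\cM_{A,g_k}(J;\ff)$ contains a map
$u_k$ for a sequence $g_k\to\infty$. We use the compactness theorem for
$J$--cycles, which rests on \cite{FF60,RT09} and is stated in
\cite[Proposition 1.9]{DW21}. It asserts that every sequence of $J$--curves
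representing $A$ has a subsequence which converges, both as currents and in the
Hausdorff distance, to a $J$--cycle $Z$ representing $A$. It gives no information
about the genus.

Apply it to the curves $\im u_k$. The support of $Z$ is connected and meets every
$\overline{\im f_\lambda}$. By Lemma~\ref{Lem_Cycle}, $Z$ is an embedded curve
with multiplicity one. By Proposition~\ref{Prop_Genus}, $g_k$ is eventually
constant along the subsequence, a contradiction. Therefore $\cM_{A,g}(J;\ff)$ is
empty for $g\gg1$.\qed

\end{document}
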